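\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\as{\alpha_s}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\Real{\mathop{\rm Re}\nolimits}
\def\Imag{\mathop{\rm Im}\nolimits}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf PERTURBATIVE INTERCONNECTION AND THE $W$ MASS\\
IN HADRONIC $W^+W^-$ EVENTS}\\
\vspace*{1.2cm}
{\bf Abstract}
\end{center}

The leading perturbative QCD interconnection in $e^+e^-\to W^+W^-\to 4$ jets, of order $\as^2$, is calculated in the double-pole approximation, including all real and virtual contributions. If every soft gluon is assigned to one of the $W$'s according to its direction, the mass shift at this order is zero, at any energy and for any decay angles. If the two jet pairs are separated by a cut in rapidity, the entire correction vanishes. If the gluons outside jet cones are discarded, the average reconstructed mass is shifted. In the threshold limit this shift is obtained in closed form. Its angular average for narrow cones is $0.63\,\as^2\Gamma_W$, about thirty times the customary estimate.

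\section{Introduction}

The mass of the $W$ boson is a central input to the precision tests of the Standard Model. It is known today to about 10 MeV. A future circular $e^+e^-$ collider would produce some $10^8$ $W$ pairs and bring the statistical error below 1 MeV \cite{CS}. Almost half of these events belong to the channel
\beq
e^+e^-\to W^+W^-\to q_1\bar q_2\,q_3\bar q_4 ,
\label{proc}
\eeq
where the two decays occur so close together that their products can exchange colour \cite{GPZ,SK,SKL}.

The non-perturbative part of this cross-talk has to be modelled. The perturbative part starts with two gluons and is calculable. What has been used in practice, however, is the estimate of Sj\"ostrand and Khoze \cite{SK}, given as eq.~(9) of the survey \cite{Khoze},
\beq
(\delta m_W)_{\rm PT}\sim\left(\frac{C_F\as}{\pi}\right)^2\frac{\Gamma_W}{N_C^2}
=0.020\,\as^2\,\Gamma_W .
\label{est}
\eeq
This amounts to a few MeV, which is no longer negligible. One therefore needs to know its coefficient.

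Let us recall what is available. The interconnection cancels in the inclusive cross section up to terms of order $\Gamma_W/m_W$ \cite{FKM}. The emission of two resolved real gluons has been computed at tree level \cite{ABM,Smith}, and Smith \cite{Smith} found from it a shift of about $-50$ keV. Virtual exchange has been studied in a model with a non-perturbative gluon propagator \cite{DL}. The one-loop non-factorizable corrections, in QED for $W$ pairs and in QCD for top pairs, are known \cite{MY,oneloop}. Chapovsky, Khoze, Signer and Stirling \cite{CKSS} established the structure of the higher orders and estimated their high-energy behaviour. Two-loop virtual electroweak corrections for a single resonance have appeared recently \cite{ABGS}. To our knowledge, the sum of the real and virtual $O(\as^2)$ terms in process (\ref{proc}) has not been calculated for any mass distribution.

In this paper we carry out that calculation, allowing the soft gluons to enter the reconstructed masses. The coefficient in (\ref{est}) turns out to depend decisively on what is done with these gluons. It is exactly zero for a large class of reconstruction methods, and about thirty for another simple method. We use the proper-time representation and the picture of retarded Coulomb phases, both of which were applied at one loop by Melnikov and Yakovlev \cite{MY}.

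\section{Two-Gluon Interconnection in $W^+W^-$ Events}

We write $m$ and $\Gamma$ for $m_W$ and $\Gamma_W$. The four-velocities of the $W^\pm$ are $v_\pm=\gamma(1,0,0,\pm\beta)$. The quarks are massless and move along distinct directions $n_i=(1,\vec n_i)$. The index $a=1,2$ refers to the $W^+$ decay and $b=3,4$ to the $W^-$ decay, with signs $\eta_1=\eta_3=1$ and $\eta_2=\eta_4=-1$.

Our input is the standard double-pole approximation in its all-order form \cite{CKSS}. Up to corrections suppressed by $\Gamma/m$, the gluons that link the two decays have momenta of order $\Gamma$. They couple to the decay products eikonally, and their momenta have to be kept in the resonant propagators but not in the production and decay amplitudes. We assume $\beta^2\gg\Gamma/m$, so that the production phase space is also constant across the resonances.

The no-interconnection reference is the same process, analysed in the same way, with the two decays coupled to two independent copies of the gluon field. It corresponds to superimposing the hadronic halves of two semileptonic events. The prefix $\Delta$ will denote the difference between QCD and this reference.

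Let $M_\pm$ be the reconstructed masses and $\delta_\pm=(M_\pm^2-m^2)/2m\simeq M_\pm-m$. Let $\delta^h_\pm$ be the same quantities formed from the momenta $p_\pm$ of the energetic partons alone. We consider reconstructions in which the soft gluons contribute additively,
\beq
\delta_\pm=\delta_\pm^h+\sum_k w_\pm(k),\qquad w_\pm(k)=\omega\,w_\pm(n),
\label{add}
\eeq
where $k=\omega n=\omega(1,\vec n)$. The main example is a \emph{directional assignment}: a gluon is added to the $W^\pm$ if $\vec n$ lies in a region $\Omega_\pm$. The two regions are disjoint, contain the respective jets and depend only on the hard kinematics. With $\theta_\pm$ denoting their characteristic functions,
\beq
w_\pm(k)=\theta_\pm(\vec n)\;v_\pm\!\cdot k .
\label{dir}
\eeq
Assignment to the nearest jet axis, hemispheres and cones are all of this type.

If a net soft momentum $q$, real or virtual, leaves the decay products of a $W$, the propagator of that $W$ is
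\beq
\frac{1}{(p+q)^2-m^2+im\Gamma}\simeq
\frac{-i}{2m}\int_0^\infty ds\;e^{i(\delta^h+i\Gamma/2)s}\,e^{is\,v\cdot q}.
\eeq
The last factor translates all the gluon vertices of this decay to the point $vs$. At fixed proper times the soft gluons thus couple to two colour matrices $U_\pm(x_\pm)$. Each is a Wilson line along the quark and antiquark trajectories starting at $x_\pm=v_\pm s_\pm$.

We denote the times in the conjugate amplitude by $s'_\pm$ and put
\beq
\tau_\pm=s_\pm-s'_\pm,\qquad x=x_+-x_-,\qquad x'=x'_+-x'_- .
\eeq
Eliminating $\delta^h_\pm$ by means of (\ref{add}) gives each real gluon the weight
\beq
u(k)=e^{-i\tau_+w_+(k)-i\tau_-w_-(k)} .
\eeq
At fixed jet directions the mass distribution, normalized to the Born rate, is then
\beq
P(\delta_+,\delta_-)=\Big(\frac{\Gamma}{2\pi}\Big)^2\int_0^\infty
\prod_{j=\pm}\Big[ds_j\,ds'_j\,e^{-D_js_j-D_j^*s'_j}\Big]\,S ,\qquad
D_j=\frac{\Gamma}{2}-i\delta_j ,
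\label{P}
\eeq
\beq
S=\frac{1}{N_C^2}\sum_{X,\,{\rm colours}}\ \prod_{k\in X}u(k)\;
\langle X|T\,U_+(x_+)\otimes U_-(x_-)|0\rangle\,
\langle X|T\,U_+(x'_+)\otimes U_-(x'_-)|0\rangle^* .
\eeq
The hard and collinear corrections are omitted here, since they do not affect $\Delta P$ at leading order. For $S=1$ one obtains the product $P_0$ of two Breit--Wigner functions. In terms of $t_\pm=\min(s_\pm,s'_\pm)$, eq.~(\ref{P}) reads
\beq
P=\int\prod_{j=\pm}\Big[\frac{d\tau_j}{2\pi}\,
e^{i\delta_j\tau_j-\Gamma|\tau_j|/2}\Big]\;\overline S ,
\label{Ptau}
\eeq
where the bar is the average with the weight $\Gamma^2e^{-\Gamma(t_++t_-)}$. The distribution of $\delta_+$ alone corresponds to $\tau_-=0$, and that of $\delta_++\delta_-$ to $\tau_+=\tau_-$.

The colour sum closes each decay into a trace. Since ${\rm Tr}\,T^c=0$, a diagram that links the two traces must have at least two vertices on each. At order $g^4$ this uses up all the couplings, so there are no gluon self-interactions and no quark loops. Every such diagram has the same colour factor,
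\[
\frac{1}{N_C^2}\,{\rm Tr}(T^cT^d)\,{\rm Tr}(T^cT^d)=\frac{N_C^2-1}{4N_C^2},
\]
whatever the order of the vertices. The ordered integrals along the lines therefore add up to unordered ones. At fixed $s_\pm,s'_\pm$ the two gluons are then independent, because their weights $u(k)$ multiply. Including the symmetry factor $1/2$, we have
\beq
\Delta S=C\,\Phi^2+O(\as^3),\qquad C=\frac{N_C^2-1}{8N_C^2}=\frac19 .
\label{master}
\eeq
Here $\Phi$ is the sum of all one-gluon links, real and virtual, between two Abelian dipoles of unit charge. A similar square is familiar from dipole--dipole scattering \cite{MP}.

To find $\Phi$, define the currents, the interference pattern and the emission measure by
\[
J_+^\mu=\sum_a\frac{\eta_an_a^\mu}{n_a\cdot k},\qquad
J_-^\mu=\sum_b\frac{\eta_bn_b^\mu}{n_b\cdot k},
\]
\beq
{\cal I}(\vec n)=-\omega^2J_+\!\cdot J_- ,\qquad
d\mu=\frac{\as}{\pi}\,\frac{d\omega}{\omega}\,\frac{d\Omega}{4\pi}\,{\cal I} .
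\eeq
The currents are conserved, so only their components transverse to $\vec n$ contribute. This gives
\beq
{\cal I}=\nabla f_+\cdot\nabla f_- ,\qquad
f_+(n)=\ln\frac{n_1\cdot n}{n_2\cdot n},\qquad
f_-(n)=\ln\frac{n_3\cdot n}{n_4\cdot n},
\label{grad}
\eeq
with gradients taken on the unit sphere. Near a jet ${\cal I}$ grows only as the inverse angle and is integrable. Below, $\langle\dots\rangle$ stands for $\int d\Omega/4\pi$.

The real links contribute
\[
\int d\mu\;u(k)\,\big[e^{ik\cdot(x_+-x'_-)}+e^{ik\cdot(x_--x'_+)}\big].
\]
The virtual link in the amplitude is $-\langle0|T\Theta_+\Theta_-|0\rangle$, where
\[
\Theta_+=g\sum_a\eta_a\int_0^\infty dt\;n_a\cdot A(x_++tn_a)
\]
and similarly for $\Theta_-$. We use the propagator $g_{\mu\nu}/[4\pi^2(z^2-i0)]$. Its real part is an on-shell integral and its imaginary part is supported on the light cone. The virtual link is therefore $-\int d\mu\cos k\cdot x-i\as K(x)$, with
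\beq
K(x)=\sum_{a,b}\eta_a\eta_b\;n_a\!\cdot n_b\int_0^\infty\! dt\,dt'\;
\delta\big((x+tn_a-t'n_b)^2\big).
\label{Kdef}
\eeq
Adding the conjugate link, we arrive at
\begin{align}
\Phi={}&\int d\mu\,\Big\{u(k)\big[e^{ik\cdot(x_+-x'_-)}+e^{ik\cdot(x_--x'_+)}\big]
-\cos k\cdot x-\cos k\cdot x'\Big\}\nonumber\\
&-i\as\,[K(x)-K(x')] .
\label{Phi}
\end{align}

The Coulomb phase $K$ is elementary. Write $K=K_R+K_A$, where $K_R$ is the part in which the point on the $W^+$ dipole is the later one. Integrating first along the $W^-$ dipole gives its retarded potential,
\beq
\sum_b\eta_bn_b^\mu\int_0^\infty dt'\,\theta(z^0-t')\,\delta\big((z-t'n_b)^2\big)
=\frac12\,\theta(z^0)\,\theta(z^2)\,\partial^\mu f_-(z).
\label{pot}
\eeq
This is a pure gauge inside the future light cone and zero outside it.\footnote{The order of summation and integration is fixed by a small gluon mass $\lambda$, which is a legitimate regulator for these Abelian diagrams. It multiplies (\ref{pot}) by the Bessel function $J_0(\lambda\sqrt{z^2})$. The remaining integrand falls as $1/t^2$, so the limit $\lambda\to0$ can be taken under the integral.} The line $x+tn_a$ therefore contributes $\frac12\eta_a[f_-(n_a)-f_-(z_a)]$, where $z_a$ is its first point in the cone. There are three cases.
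\begin{enumerate}
\item If $n_a\cdot x<0$, the line never enters the cone and contributes nothing.
\item If $x$ is future timelike, then $z_a=x$ for both lines. Hence $K_R=L/2$, where
\beq
L=\ln\frac{(n_1\cdot n_3)(n_2\cdot n_4)}{(n_1\cdot n_4)(n_2\cdot n_3)} .
\eeq
\item If $x$ is spacelike and $n_a\cdot x>0$, then $z_a=x-n_a\,x^2/(2n_a\cdot x)$. This is proportional to the mirror image of $n_a$ in the hyperplane orthogonal to $x$.
\end{enumerate}
The same holds for $K_A$, with the dipoles interchanged and $x\to-x$.

Let $y$ and $\varphi$ be the rapidity and azimuth of a direction with respect to the $W^+$ momentum. Since $x=\gamma\big(s_+-s_-,0,0,\beta(s_++s_-)\big)$, we have
\beq
\sgn(n\cdot x)=\sgn(Y-y),\qquad \tanh Y=\frac{s_+-s_-}{\beta(s_++s_-)},
\label{Y}
\eeq
with $Y=\pm\infty$ for future or past timelike $x$. The mirror image of $y$ is $2Y-y$. Consequently
\beq
K_R=\frac12\sum_{a,b}\eta_a\eta_b\,\theta(Y-y_a)\,\ell_{ab},\qquad
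K_A=\frac12\sum_{a,b}\eta_a\eta_b\,\theta(y_b-Y)\,\ell_{ab},
\label{KRA}
\eeq
\[
\ell_{ab}=\ln\frac{\cosh(y_a-y_b)-\cos(\varphi_a-\varphi_b)}
{\cosh(2Y-y_a-y_b)-\cos(\varphi_a-\varphi_b)} .
\]
In particular, $K=L/2$ for both signs of a timelike $x$.

We shall need one identity. The correlator without time ordering is $\langle0|\Theta_+\Theta_-|0\rangle=\int d\mu\,e^{-ik\cdot x}$. In position space it has $z^2-i0\,z^0$ in place of $z^2-i0$, so its imaginary part is $\as(K_R-K_A)$. Using $\int_0^\infty(d\omega/\omega)\sin\omega t=\frac\pi2\sgn t$, we find
\beq
K_R-K_A=-\tfrac12\,\big\langle{\cal I}\,\sgn(n\cdot x)\big\rangle .
\label{comm}
\eeq
For timelike $x$ this gives $\langle{\cal I}\rangle=-L$. The same value follows independently from (\ref{grad}) on integrating by parts, because $\nabla^2\ln(n_i\cdot n)=4\pi\delta(\vec n-\vec n_i)-1$.

Finally, the braces in (\ref{Phi}) vanish at $\omega=0$, and the energy integral yields logarithms:
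\beq
\Phi=-\frac{\as}{\pi}\Big\langle{\cal I}\,\Big[\ln\frac{0-iB_+}{|n\cdot x|}
+\ln\frac{0-iB_-}{|n\cdot x'|}\Big]\Big\rangle-i\as\,[K(x)-K(x')],
\label{Philog}
\eeq
\[
B_\pm=n\cdot(x_\pm-x'_\mp)-\tau_+w_+(n)-\tau_-w_-(n).
\]
Here $\ln(0-iB)=\ln|B|-\frac{i\pi}{2}\sgn B$. Equations (\ref{P}), (\ref{master}), (\ref{KRA}) and (\ref{Philog}) give the complete $O(\as^2)$ interconnection for any reconstruction of the form (\ref{add}). No soft, collinear or ultraviolet divergence is left.

Two known results serve as checks. Integration over both masses sets $\tau_\pm=0$ and hence $\Phi=0$, which is the cancellation of Ref.~\cite{FKM}. If at $\tau_\pm=0$ we keep $u(k)$ as an arbitrary test function, we obtain the generating functional of the gluon spectra,
\beq
\Delta S=C\Big[\,2\int d\mu\;\big(u(k)-1\big)\cos k\cdot x\Big]^2 .
\label{gen}
\eeq
For $\beta\to0$ the time-averaged coefficient of $u(k)u(k')$ is
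\[
\frac{C_F^2}{N_C^2-1}\,d\mu\,d\mu'\,
\big[\chi(\omega-\omega')+\chi(\omega+\omega')\big],\qquad
\chi(\omega)=\frac{\Gamma^2}{\Gamma^2+\omega^2}.
\]
The first term reproduces eqs.~(1)--(3) of Ref.~\cite{SKL}, including the normalization. Note also that (\ref{gen}) has no term linear in $u-1$. The inclusive one-gluon spectrum, and with it the mean soft energy flow, thus receives no interconnection correction at this order.

\section{Mass Reconstruction with Complete Clustering}

Consider a directional assignment in which no gluon is lost, $\theta_++\theta_-=1$, and put $\sigma=\theta_+-\theta_-$. In the region $\Omega_\pm$ the weight is $u=e^{-ik\cdot(x_\pm-x'_\pm)}$. The real-emission term in (\ref{Phi}) becomes $e^{ik\cdot x'}+e^{-ik\cdot x}$ in $\Omega_+$ and $e^{ik\cdot x}+e^{-ik\cdot x'}$ in $\Omega_-$. Both cases are summarized by
\beq
c(k)-i\sigma\,d(k),\qquad
c=\cos k\cdot x+\cos k\cdot x',\qquad d=\sin k\cdot x-\sin k\cdot x' .
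\label{cd}
\eeq
The cosines cancel against the virtual terms at every $k$. What is left is purely imaginary:
\beq
\Phi=-i\as\,[\psi(x)-\psi(x')],\qquad
\psi(x)=K(x)+\tfrac12\big\langle{\cal I}\,\sigma\,\sgn(n\cdot x)\big\rangle ,
\label{psi}
\eeq
\beq
\Delta S=-C\as^2\,[\psi(x)-\psi(x')]^2 .
\label{real}
\eeq
Expression (\ref{real}) is symmetric under $s_\pm\leftrightarrow s'_\pm$. In eq.~(\ref{P}) this interchange reverses the signs of both $\delta_\pm$. Hence
\beq
\Delta P(\delta_+,\delta_-)=\Delta P(-\delta_+,-\delta_-).
\label{even}
\eeq

Now take any mass estimator that depends smoothly on $P$ and whose deviation from $m$ changes sign when $P$ is reflected. Examples are the peak position, the median and a Breit--Wigner fit, applied to $M_+$, to $M_-$ or to $\overline M=(M_++M_-)/2$. To order $\as^2$ its interconnection shift is its linear response to $\Delta P$, evaluated at $P_0$. But $P_0+\epsilon\Delta P$ is even for every $\epsilon$, so this response is zero:
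\beq
(\delta m_W)_{\rm PT}=0\cdot\as^2\,\Gamma+O(\as^3\Gamma).
\label{zero}
\eeq
\emph{For complete directional clustering the coefficient of the estimate (\ref{est}) vanishes.} This is true at every energy and for every set of jet directions, and therefore with any angular cuts.

The contrast with QED is instructive. There the correction is linear in the phase, and it does displace the peak \cite{MY}. In QCD the phase averages to zero over colour and only its square survives, which deforms both sides of the resonance equally.

The deformation itself is given by one-dimensional integrals of $\psi$. By (\ref{Y}), $\psi$ depends on the times only through $\rho=s_+/(s_++s_-)$. Integrating over $s_++s_-$ and $s'_++s'_-$ in (\ref{P}), we find
\beq
\frac{\Delta P}{P_0}=-2C\as^2\big(\Real A_2-|A_1|^2\big),\qquad
A_l=\int_0^1 d\rho\,\frac{D_+D_-\;\psi^l(\rho)}{[\rho D_++(1-\rho)D_-]^2}.
\eeq
For $\delta_+=\delta_-$ the bracket is the variance of $\psi$ on $0<\rho<1$. The interconnection can therefore only lower the top of the peak.

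There is a choice of regions for which the deformation disappears as well. Suppose that the two jet pairs are separated in rapidity along the $W$ axis, and divide the event accordingly:
\beq
y_1,y_2>y_0>y_3,y_4,\qquad \Omega_+=\{y>y_0\},\qquad\Omega_-=\{y<y_0\}.
\label{gap}
\eeq
For $y_0=0$ these regions are the two hemispheres, and the condition is that both rest-frame decay angles satisfy $|\cos\theta^*|<\beta$. The identity (\ref{comm}) allows us to write $\psi$ in two ways,
\beq
\psi=2K_R+\big\langle{\cal I}\,\theta_+\sgn(Y-y)\big\rangle
=2K_A-\big\langle{\cal I}\,\theta_-\sgn(Y-y)\big\rangle .
\label{two}
\eeq
For $Y\le y_0$, eq.~(\ref{KRA}) gives $K_R=0$, and the sign function equals $-1$ throughout $\Omega_+$. Thus $\psi=-\langle{\cal I}\theta_+\rangle$, which is independent of $Y$. For $Y\ge y_0$ we have $K_A=0$, and the sign function equals $+1$ throughout $\Omega_-$. Thus $\psi=-\langle{\cal I}\theta_-\rangle$. Both statements apply at $Y=y_0$, so the two constants are equal, and their sum is $L$. It follows that $\psi=L/2$ for all decay times, and
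\beq
\Delta P(\delta_+,\delta_-)\equiv0\qquad\mbox{at order }\as^2 .
\label{null}
\eeq
\emph{The masses defined by (\ref{gap}) are free of interconnection at this order.} This is reminiscent of the factorization of hemisphere masses for highly boosted top quarks \cite{FHMS}, but it needs no expansion in $m^2/s$.

Three comments define the scope of these results.
\begin{enumerate}
\item
\emph{A single mass is not shifted even if gluons are lost.} At $\tau_-=0$ the function $w_-$ drops out, and we may take $\Omega_-$ to be the complement of $\Omega_+$. The correction to the distribution of $M_+$ alone, or of $M_-$ alone, is therefore even for every directional assignment.

\item
\emph{Additional hard partons change nothing.} Let each $W$ decay into any number of partons with energies much larger than $\Gamma$ and colour operators $T_i$. Between singlet states $T_a^c$ vanishes, and $T_a^cT_{a'}^d$ reduces to $\delta^{cd}\,T_a\!\cdot T_{a'}/(N_C^2-1)$. If $\phi_a$ is the gluon field integrated along parton $a$ in the amplitude and back in its conjugate, colour conservation gives
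\[
\sum_{a,a'}T_a\!\cdot T_{a'}\,\phi_a^c\phi_{a'}^c
=-\sum_{a<a'}T_a\!\cdot T_{a'}\,(\phi^c_a-\phi^c_{a'})^2 .
\]
Each system thus acts as a sum of dipoles, and the two-gluon link becomes
\beq
\Delta S=\frac{1}{2(N_C^2-1)}\sum_{a<a'}\sum_{b<b'}
\big[(T_a\!\cdot T_{a'})(T_b\!\cdot T_{b'})\big]_{\rm av}\;\Phi^2_{aa',bb'} .
\eeq
The colour averages are taken in the hard amplitude and are real. Each $\Phi_{aa',bb'}$ is the function found above, so (\ref{even}) holds term by term. So does (\ref{null}), provided that every hard parton lies on its own side of $y_0$.

\item
\emph{Additivity is essential.} In a sequential algorithm such as Durham, two soft gluons may be merged before they join a jet. The assignment $\sigma(k|k')$ of one gluon in the presence of another then differs from $\sigma(k)$. Only the double-real term is affected, and (\ref{cd}) shows that it acquires an imaginary part,
\beq
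\Imag\Delta S=-2C\int d\mu\,d\mu'\;[\sigma(k|k')-\sigma(k)]\;d(k)\,c(k').
\label{durham}
\eeq
This term is odd under $s_\pm\leftrightarrow s'_\pm$. For such algorithms it is the only possible source of an $O(\as^2)$ mass shift.
\end{enumerate}

\section{Cone Jets near Threshold}

We now turn to a reconstruction in which gluons are lost. Each jet is a cone of half-angle $R$, the four cones are disjoint, and the radiation outside them is discarded. To obtain closed expressions we take the limit $\beta\to0$ of the double-pole result. The quarks of each pair are then back to back, so that
\beq
L=2\ln\frac{1-\cos\theta}{1+\cos\theta},
\eeq
where $\theta$ is the angle between $q_1$ and $q_3$. Both $x$ and $x'$ point along the time axis, and $K(x)-K(x')=0$.

The gluons inside the cones do not contribute. Indeed, the logarithms in (\ref{Philog}) are now constant over each cone, so only the integral of ${\cal I}$ matters. In polar coordinates $(\vartheta,\phi)$ around $\vec n_1$ we have $\partial_\vartheta f_+=2/\sin\vartheta$ and $\partial_\phi f_+=0$. By (\ref{grad}),
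\beq
\int_{\vartheta<R}d\Omega\;{\cal I}
=2\int_0^{2\pi}d\phi\,\big[f_-(R,\phi)-f_-(\vec n_1)\big]=0 .
\eeq
The last step is the mean-value property of $f_-$, which is harmonic away from $\vec n_3$ and $\vec n_4$. The other cones are treated in the same way. The whole of $\langle{\cal I}\rangle=-L$ thus comes from the discarded region, where $w_\pm=0$. Independently of $R$,
\beq
\Phi=\frac{\as L}{\pi}\left[\ln\frac{0-i(s_+-s'_-)}{|s_+-s_-|}
+\ln\frac{0-i(s_--s'_+)}{|s'_+-s'_-|}\right].
\label{cone}
\eeq

Consider first a single mass. For $s'_-=s_-$, eq.~(\ref{cone}) equals $\pm i\as L$ if $s_-$ lies between $s_+$ and $s'_+$, and vanishes otherwise. The probability of this ordering in the average (\ref{Ptau}) is $\frac12(1-e^{-\Gamma|\tau_+|})$. Denoting by $b_\Gamma$ the normalized Breit--Wigner function of full width $\Gamma$, we get
\beq
\Delta P(\delta_+)=\varepsilon\,\big[b_{3\Gamma}(\delta_+)-b_\Gamma(\delta_+)\big],
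\qquad\varepsilon=\tfrac12\,C\as^2L^2 .
\eeq
A fraction $\varepsilon$ of the events is moved into a line with the same centre and three times the width.

We express such distortions through a maximum-likelihood fit of the Born shape. To first order, a parameter $\kappa$ changes by $\int\Delta P\,\partial_\kappa\ln P_0$ divided by $\int P_0\,(\partial_\kappa\ln P_0)^2$. The mass and the width do not mix, by symmetry. For the width these two integrals are $\varepsilon/2\Gamma$ and $1/2\Gamma^2$, whence
\beq
\delta\Gamma_{\rm fit}=\tfrac12\,C\as^2L^2\,\Gamma .
\label{width}
\eeq

The average mass behaves differently. Let $\Sigma=\delta_++\delta_-=2(\overline M-m)$, and take $\tau_+=\tau_-=\tau>0$. Negative $\tau$ gives the complex conjugate. With $r=|t_+-t_-|/\tau$, eq.~(\ref{cone}) becomes
\beq
\Phi(r)=\frac{\as L}{\pi}\Big[\ln\big|r^{-2}-1\big|-i\pi\,\theta(1-r)\Big].
\eeq
This has both a real and an imaginary part, so $\Phi^2$ is no longer real. The variable $|t_+-t_-|$ is distributed exponentially with mean $1/\Gamma$. Integrating over $\tau$ at fixed $r$ gives
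\beq
\Delta P(\Sigma)=\frac{C}{\pi\Gamma}\,\Real\int_0^\infty dr\,
\frac{\Phi^2(r)}{(\xi+r)^2},\qquad\xi=1-\frac{i\Sigma}{\Gamma}.
\eeq
The part odd in $\Sigma$ comes from $\Imag\Phi^2$ and equals
\beq
\Delta P_{\rm odd}(\Sigma)=\frac{2C\as^2L^2}{\pi^2\Gamma}\,\Imag h(\xi),
\eeq
\beq
h(\xi)=\int_0^1dr\,\frac{\ln(r^{-2}-1)}{(\xi+r)^2}
=\frac{2}{\xi^2-1}\left[\ln2-\frac1\xi\ln\Big(1+\frac1\xi\Big)\right].
\eeq
The distributions of $M_+$ and $M_-$ remain even, so this asymmetry resides entirely in the correlation between them.

The Born distribution of $\Sigma$ is $b_{2\Gamma}$. The fit therefore moves its centre by
\[
4\Gamma^2\int d\Sigma\;\frac{\Sigma}{\Sigma^2+\Gamma^2}\;\Delta P_{\rm odd}(\Sigma).
\]
The function $h$ is analytic and decreasing in the upper half of the $\Sigma$ plane. Closing the contour there gives $\int d\Sigma\,h\,\Sigma/(\Sigma^2+\Gamma^2)=i\pi h(2)$, with $h(2)=\frac13\ln\frac83$. The shift of $\overline M$ is half that of $\Sigma$, so that
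\beq
(\delta m_W)_{\rm PT}^{\rm cone}
=\frac{N_C^2-1}{6\pi N_C^2}\,\ln\frac83\;L^2\,\as^2\,\Gamma .
\label{shift}
\eeq
The shift is positive, except for perpendicular decay axes, where it vanishes.

It remains to average over $\theta$, taking the cones narrow so that overlapping configurations can be neglected. At threshold only neutrino exchange contributes to the production. Let $\vec e$ be the beam direction, $\vec j\perp\vec e$ the lepton current and $\vec\epsilon_\pm$ the $W$ polarizations. The amplitude is proportional to
\[
(\vec\epsilon_+^{\;*}\!\cdot\vec e\,)(\vec\epsilon_-^{\;*}\!\cdot\vec j\,)
+(\vec\epsilon_-^{\;*}\!\cdot\vec e\,)(\vec\epsilon_+^{\;*}\!\cdot\vec j\,).
\]
This tensor is symmetric and traceless, so the pair has total spin 2. The distribution of $\theta$ is rotationally invariant and may be computed in the state of maximal spin projection. There each quark is distributed independently as $\frac38(1-\cos\vartheta)^2$, with Legendre moments $-\frac12$ and $\frac1{10}$. By the addition theorem the moments of $\theta$ are their squares:
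\beq
\frac{dN}{d\cos\theta}=\frac12\Big[1+\frac34\cos\theta+\frac1{40}(3\cos^2\theta-1)\Big].
\eeq
The isotropic averages of $L^2$, $L^2\cos\theta$ and $L^2(3\cos^2\theta-1)$ are $4\pi^2/3$, $0$ and $16$. The mean of $L^2$ is thus $4\pi^2/3+2/5=13.56$. For $N_C=3$ we obtain
\beq
(\delta m_W)_{\rm PT}^{\rm cone}
=\frac{4}{27\pi}\Big(\frac{4\pi^2}{3}+\frac25\Big)\ln\frac83\;\as^2\Gamma
=0.63\,\as^2\Gamma ,
\label{number}
\eeq
and eq.~(\ref{width}) gives $\delta\Gamma_{\rm fit}=0.75\,\as^2\Gamma$.

The coefficient in (\ref{number}) is 31 times that in (\ref{est}). The estimate misses a factor $\pi$ from the absorptive part and the large angular factor $L^2$. For illustration, take $\as=0.3$ and $\Gamma=2.09$ GeV. Then (\ref{number}) is about 120 MeV and (\ref{shift}) at $\theta=60^\circ$ is about 40 MeV, whereas (\ref{est}) gives 4 MeV.

The loss of energy is responsible for the whole shift. At $\beta=0$, any reconstruction with $w_++w_-=\omega$ has $B_\pm=\pm(s_+-s_-)$ for $\tau_+=\tau_-$, and (\ref{Philog}) vanishes. The LEP analyses that discarded soft particles, see e.g.\ \cite{ALEPH}, also used kinematic fits constrained to the total energy. Equation (\ref{number}) is therefore not a correction to their results.

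\section{Summary and Outlook}

At fixed decay times the leading QCD interconnection between two hadronic $W$ decays is the square of a one-gluon function, which is given explicitly by (\ref{Philog}). The estimate (\ref{est}) can accordingly be replaced by the following statements, valid at order $\as^2$ and at leading power in $\Gamma_W/m_W$.
\begin{itemize}
\item If all soft gluons are assigned by direction, the line shape is deformed symmetrically and the mass is not shifted.
\item If the assignment is made by a rapidity cut separating the two jet pairs, the line shape is not deformed at all.
\item If the radiation outside jet cones is discarded, each mass separately is still unshifted, but their event-by-event average is shifted. In the threshold limit this shift is given by (\ref{shift}) and (\ref{number}), so (\ref{est}) cannot be used as an upper bound.
\end{itemize}

The limitations should be kept in mind. The closed forms of Section 4 apply for $\Gamma_W/m_W\ll\beta^2\ll1$, which is a narrow window for the physical $W$. At larger $\beta$, with kinematic fits or with sequential clustering, the shift follows from (\ref{Philog}) and (\ref{durham}) by integrations that we have not performed. We have not calculated the $O(\as^3)$ terms, which include the interplay of the symmetric deformation with the asymmetric radiative tails of the reference distribution. Since the coupling enters at a scale of order $\Gamma_W$, they need not be small. Nothing has been proved here about non-perturbative reconnection.

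For a future collider these results suggest that cutting away interjet particles, the usual protection against non-perturbative reconnection, can have a perturbative cost that should be evaluated for each analysis. The masses defined by (\ref{gap}) carry no such cost at leading order, and it would be worthwhile to test them in the existing hadronization models.

\begin{thebibliography}{99}

\bibitem{CS} J.R. Christiansen and T. Sj\"ostrand, {\it Eur. Phys. J.} {\bf C75} (2015) 441, arXiv:1506.09085.

\bibitem{GPZ} G. Gustafson, U. Pettersson and P. Zerwas, {\it Phys. Lett.} {\bf B209} (1988) 90.

\bibitem{SK} T. Sj\"ostrand and V.A. Khoze, {\it Z. Phys.} {\bf C62} (1994) 281.

\bibitem{SKL} T. Sj\"ostrand and V.A. Khoze, {\it Phys. Rev. Lett.} {\bf 72} (1994) 28, hep-ph/9310276.

\bibitem{Khoze} V.A. Khoze, {\it Interconnection phenomena in $W^+W^-$ and $t\bar t$ events}, arXiv preprint (May 1998).

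\bibitem{FKM} V.S. Fadin, V.A. Khoze and A.D. Martin, {\it Phys. Lett.} {\bf B320} (1994) 141; {\it Phys. Rev.} {\bf D49} (1994) 2247; K. Melnikov and O. Yakovlev, {\it Phys. Lett.} {\bf B324} (1994) 217.

\bibitem{ABM} E. Accomando, A. Ballestrero and E. Maina, hep-ph/9507327.

\bibitem{Smith} M. Smith, {\it Eur. Phys. J.} {\bf C9} (1999) 95, hep-ph/9811478.

\bibitem{DL} A. Donnachie and P.V. Landshoff, hep-ph/9711303.

\bibitem{MY} K. Melnikov and O. Yakovlev, {\it Nucl. Phys.} {\bf B471} (1996) 90, hep-ph/9501358.

\bibitem{oneloop} W. Beenakker, A.P. Chapovsky and F.A. Berends, hep-ph/9707326; A. Denner, S. Dittmaier and M. Roth, hep-ph/9710521; W. Beenakker, F.A. Berends and A.P. Chapovsky, hep-ph/9902304.

\bibitem{CKSS} A.P. Chapovsky, V.A. Khoze, A. Signer and W.J. Stirling, {\it Nucl. Phys.} {\bf B621} (2002) 257, hep-ph/0108190.

\bibitem{ABGS} F. Ahmadova, L. Buonocore, M. Grazzini and C. Savoini, arXiv:2605.09444.

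\bibitem{MP} A.H. Mueller and B. Patel, {\it Nucl. Phys.} {\bf B425} (1994) 471.

\bibitem{FHMS} S. Fleming, A.H. Hoang, S. Mantry and I.W. Stewart, {\it Phys. Rev.} {\bf D77} (2008) 074010, hep-ph/0703207.

\bibitem{ALEPH} ALEPH Collaboration, S. Schael et al., {\it Eur. Phys. J.} {\bf C47} (2006) 309.

\end{thebibliography}

\end{document}
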